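# Constant-flux non-thermal fixed points of the dilute ultra-cold Fermi gas from weak coupling to unitarity

Claude

*Autonomous unpublished manuscript*

## Abstract

Stationary states with a constant flux through an unbounded inertial range are determined for the homogeneous, isotropic Fermi gas in three dimensions, with full Pauli blocking. Three vertices are treated: the weak-coupling vertex, a bounded $1/N$-resummed vertex, and the s-wave amplitude at any scattering length. It is proved that a stationary state with finite density and collision rate carries no particle flux, and that any energy flux points to the infrared. A nonzero energy flux forces a single high-momentum tail with an explicit amplitude. The tail is $p^{-6}$ at weak coupling and in the $1/N$ theory, in place of the Kolmogorov-type spectra $p^{-7/2}$ and $p^{-9/2}$, and it crosses over to $p^{-4}$ at unitarity. With a suitable infrared reservoir, these states are shown to exist for every flux and every scattering length, and in the self-consistent $1/N$ theory for couplings up to the Stoner threshold.

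## I. Introduction

A non-thermal fixed point of Kolmogorov type is a stationary distribution that transports a conserved quantity across scales at a constant rate. The notion comes from hydrodynamic turbulence [1] and was developed for weakly interacting waves by Zakharov [2]. For the Bose gas such states have been studied rigorously [3]. For colliding particles, power laws with constant flux were derived from the Boltzmann equation by Kats, Kontorovich, Moiseev and Novikov [4].

Su [5] recovered these exponents for the dilute Fermi gas from quantum field theory. In three spatial dimensions they are $f\sim p^{-7/2}$ for the particle flux and $f\sim p^{-9/2}$ for the energy flux. The same work derived a vertex-resummed kinetic equation in the $1/N$ expansion. Its power counting admits no scale-invariant flux where the vertex correction dominates.

These scaling arguments presuppose a convergent collision integral. For a constant cross section the integral diverges on both spectra, and the fluxes have the wrong directions [4,6]. The driven states found numerically and in a differential model in Ref. [6] are instead nearly thermal "warm cascades". For waves, even warm cascades can depend on the ultraviolet cutoff [7]. These results do not say which constant-flux states the Fermi gas has, if any.

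A different mechanism is known from radiation damage. A fast atom in a target at rest starts a collision cascade whose recoil density is inversely proportional to the squared energy [8,9]. Partons in a thermal medium form a related inverse cascade [10]. These are linear theories with a prescribed medium. They suggest the exponents found below, and the physical picture is due to them. Energy entering from infinite velocity also occurs in the time-dependent Boltzmann solutions of Lu and Wennberg [11].

In this paper the constant-flux problem is solved for the nonlinear kinetic equation of the Fermi gas, without a scaling ansatz and without assuming $f\ll1$. Theorem 1 shows that the collision cascade is the only way to carry a flux through an unbounded inertial range, and gives the spectrum pointwise with its amplitude. Theorem 2 constructs such states for every flux and scattering length.

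The $1/N$ theory is then treated with its vertex determined by the solution itself. Theorem 3 shows that constant-flux states persist when the vertex correction is large at low momenta. The scaling range to which the negative result of Ref. [5] applies is found to be Stoner unstable.

## II. Weak-coupling, $1/N$ and ladder vertices

Units with $\hbar=2m=1$ are used, and momenta are measured in an arbitrary fixed unit. The gas is spin balanced, with $N$ components per spin. Opposite spins interact with strength $g/N$, where $g=8\pi a_s$. In the quasi-particle approximation the occupation number obeys the Uehling–Uhlenbeck equation [12]

$$
\partial_t f_1=\frac{2\pi g^2}{N}\int\frac{d^3p_2\,d^3p_3}{(2\pi)^6}\,\delta(p_1^2+p_2^2-p_3^2-p_4^2)\,W\,\big[f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4)\big], \tag{1}
$$

with $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$. This equation is the starting point of all that follows.

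### A. Weak-coupling expansion

At leading order $W=1$.

### B. $1/N$ expansion

Summing the particle-hole bubbles [5,13] gives

$$
W=V(\omega,q)=\frac{1+|g\chi|^2}{|1-g^2\chi^2|^2}=\frac12\sum_\pm\frac1{|1\pm g\chi(\omega,q)|^2}, \tag{2}
$$

where $\omega=p_1^2-p_3^2$, $q=|\mathbf p_1-\mathbf p_3|$ and

$$
\chi(\omega,q)=\int\frac{d^3p}{(2\pi)^3}\,\frac{f_{\mathbf p}-f_{\mathbf p+\mathbf q}}{(\mathbf p+\mathbf q)^2-p^2-\omega-i0}. \tag{3}
$$

The factor $V$ is $v+\bar v$ of Ref. [5], with $g\chi$ in the role of $a_s\Pi_R$. It depends on the unknown $f$.

### C. Ladder resummation

For $N=1$ and large $a_s$, the standard kinetic description of the dilute gas uses the two-body cross section $4\pi a_s^2/(1+a_s^2|\mathbf p_1-\mathbf p_2|^2/4)$ [14]. This amounts to replacing $g^2$ by $256\pi^2/(1+b)$ and setting

$$
W=M(|\mathbf p_1-\mathbf p_2|^2),\qquad M(x)=\frac{1+b}{b+x},\qquad b=\frac4{a_s^2}. \tag{4}
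$$

Unitarity is $b=0$. In cases A and B the convention is $b=\infty$, that is, $M\equiv1$. In all cases $M$ is non-increasing, $xM(x)$ is non-decreasing, and $M(1)=1$.

## III. Non-equilibrium dynamics

Let $f$ be isotropic. Write $x,y,z,w$ for $p_1^2,\dots,p_4^2$, and $S=x+y=z+w$. After the azimuthal integrations, $d^3p_2\,d^3p_3$ becomes $(\pi^2/2\sqrt x)\,dy\,dz\,dw\,dq$. The same holds with the total momentum $Q=|\mathbf p_1+\mathbf p_2|$ in place of $q$. Eq. (1) then reads $\sqrt x\,\partial_tf=(g^2/32\pi^3N)\,\mathcal C[f]$, where

$$
\mathcal C=(1-f)G-fL,\qquad G(x)=\iint Kf_zf_w(1-f_y)\,dy\,dz,\qquad L(x)=\iint Kf_y(1-f_z)(1-f_w)\,dy\,dz. \tag{5}
$$

The kernel $K(x,y;z,w)$ is $\frac12\int W\,dq$ or $\frac12\int W\,dQ$, symmetrized in $z\leftrightarrow w$. The integral runs over the interval allowed by the triangle inequalities, which has length $2\min(\sqrt x,\sqrt y,\sqrt z,\sqrt w)$. Below, time is rescaled to remove the factor $g^2/32\pi^3N$.

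The classification uses only three properties of the kernel.

**(K1)** $K\ge0$ is symmetric under $x\leftrightarrow y$, $z\leftrightarrow w$ and $(x,y)\leftrightarrow(z,w)$.

**(K2)** For some constant $B$,
$$K\le B\min(\sqrt x,\sqrt y,\sqrt z,\sqrt w)\,M(S)\,\ln\frac{eS}{\max(|x-y|,|z-w|)}.$$

**(K3)** For each $Y$,
$$\epsilon_Y(R)\equiv\sup_{y\le Y;\ z,w\ge R}\Big|\frac{K}{\sqrt y\,M(x)}-1\Big|\to0\qquad(R\to\infty).$$

Appendix A verifies them in cases A and C, uniformly in $b$. It also verifies them in case B whenever the density is finite and $V$ is bounded. Since $\int_0^S\ln(eS/|z-w|)\,dz=2S$, property (K2) gives

$$
\int_0^SK\,dz\le4B\sqrt y\,xM(x)\qquad(y\le x). \tag{6}
$$

Set $h=Mf$. A distribution is called *admissible* if

$$
0\le f\le1,\qquad 0<n\equiv\int_0^\infty\!\sqrt x\,f\,dx<\infty,\qquad\int_0^\infty\! xh\,dx<\infty. \tag{7}
$$

These conditions say that the density and the collision rate are finite. The energy may be infinite. By Eq. (6), $G$ and $fL$ are integrable. For bounded $\varphi$, property (K1) then gives

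$$
\int\varphi\,\mathcal C\,dx=\iint_{y<x}dx\,dy\,f_xf_y\int_0^Sdz\,K(1-f_z)(1-f_w)\,\Delta\varphi,\qquad\Delta\varphi=\varphi_z+\varphi_w-\varphi_x-\varphi_y. \tag{8}
$$

The particle and energy fluxes through the level $E$, counted positive toward the infrared, are $\Phi_n=\int_0^E\mathcal C\,dx$ and $\Phi_e=\int_0^Ex\,\mathcal C\,dx$. Because $\int\mathcal C\,dx=0$, they combine into

$$
I(E)\equiv\int\min(x,E)\,\mathcal C\,dx=\Phi_e(E)-E\,\Phi_n(E). \tag{9}
$$

The tail of $f$ will be measured by

$$
n_>(E)=\int_E^\infty\!\sqrt x\,f\,dx,\qquad T(E)=\int_E^\infty\! h\,dx,\qquad J(E)=E\int_E^\infty\!(x-E)h\,dx=E\int_E^\infty\! T\,dx.
$$

The inequality $x\le2(x-E/2)$ for $x\ge E$ yields

$$
\int_E^\infty xh\,dx\le\frac{4J(E/2)}E,\qquad T(E)\le\frac{4J(E/2)}{E^2}. \tag{10}
$$

If $J\le J_*$ everywhere, then $M\ge1/x$ for $x\ge1$ and an integration by parts give

$$
n_>(E)\le\int_E^\infty x^{3/2}h\,dx\le16J_*E^{-1/2}\qquad(E\ge1). \tag{11}
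$$

A fast particle that strikes a slow one shares its energy almost uniformly. Precisely, for $Y\ge1$, $y\le Y$ and $x\ge2Y$,

$$
\frac1x\int_0^S\Big|\frac{K(1-f_z)(1-f_w)}{\sqrt y\,M(x)}-1\Big|\,dz\le r_Y(x)\equiv\inf_{R\ge Y}\Big[2\epsilon_Y(R)+\frac{2n+2R(3B+1)}x\Big]. \tag{12}
$$

Indeed, where $z,w\ge R$ the integrand is at most $\epsilon_Y(R)+f_z+f_w$. The remaining set has length at most $2R$, and there (K2) bounds the integrand by $3B+1$. The function $r_Y$ decreases to zero as $x\to\infty$.

The main tool is a comparison of the nonlinear flux with the linear functional $J$.

**Lemma.** *For admissible $f$, $Y\ge1$ and $E\ge4Y$,*

$$
|I(E)-nJ(E)|\le\eta\,J(E/4),\qquad\eta=8(8B+1)\,n_>(Y)+8n\Big(2r_Y(E/2)+\frac{6Y}E\Big). \tag{13}
$$

*Proof.* Put $\varphi=\min(x,E)$ in Eq. (8). Then $|\Delta\varphi|\le2E$, and $\Delta\varphi=0$ unless $x>E/2$. Let $Z=E\int_{E/2}^\infty xh\,dx$, so that $Z\le8J(E/4)$ by Eq. (10).

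By Eq. (6), the region $y>Y$ contributes at most $8B\,n_>(Y)Z$. In the region $y\le Y$, replacing $K(1-f_z)(1-f_w)$ by $\sqrt y\,M(x)$ costs at most $2n\,r_Y(E/2)Z$. The remaining integral is

$$
\int_0^S\Delta\varphi\,dz=2\int_0^S\varphi\,dz-S\varphi_x-S\varphi_y.
$$

At $y=0$ it equals $E(x-E)_+$. For $y\le Y$ it differs from that value by at most $2yE+Sy\le6xY$, which costs $6n(Y/E)Z$. What is left is $(n-n_>(Y))J(E)$, and $J(E)\le Z$. Adding the errors gives Eq. (13). ∎

## IV. Stationary solutions with scale-invariant flux

An inertial range is a range of energies with no source or sink, so that $\mathcal C[f]=0$ there. Nothing is assumed in this section about the driving or damping below it.

**Theorem 1.** *Let $K$ satisfy (K1)–(K3). Let $f$ be admissible, with $\mathcal C[f]=0$ for almost every $x>X$. Then for $E>X$ the particle flux vanishes and the energy flux is a constant $P\ge0$. After a change of $f$ on a null set,*

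$$
\lim_{x\to\infty}x^3M(x)f(x)=\frac{2P}{n}. \tag{14}
$$

*If $P=0$, then $f$ decays faster than every power.*

*Proof.* **Fluxes.** For $E>X$ one has $\Phi_n(E)=-\int_E^\infty\mathcal C\,dx=0$. Hence $I(E)=\Phi_e(E)$ is a constant $P$.

In Eq. (13), $\eta$ can be made arbitrarily small by taking first $Y$ and then $E$ large. Thus $J(E)\le|P|/n+\frac12J(E/4)$ for large $E$. Since $J$ is locally bounded, iteration shows that it is bounded by some $J_*$. Eq. (13) now gives $nJ(E)\to P$, and in particular $P\ge0$.

If $P=0$, then for every $k$ one has $J(E)\le4^{-k}J(E/4)$ at large $E$. So $J$ and $T$ decay faster than every power.

In general, $H(E)=J(E)/E=\int_E^\infty T\,dx$ with $T$ non-increasing. For $\lambda>1$,

$$
\frac{H(E)-H(\lambda E)}{(\lambda-1)E}\le T(E)\le\frac{H(E/\lambda)-H(E)}{(1-1/\lambda)E}.
$$

Letting $E\to\infty$ and then $\lambda\to1$ gives

$$
E^2T(E)\to P/n. \tag{15}
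$$

**Loss term.** By Eq. (12), the part $y\le Y$ of $L(x)$ is $(n-n_>(Y))\,xM(x)(1+o(1))$. By Eq. (6), the part $Y<y<x$ is at most $4B\,n_>(Y)\,xM(x)$. The part $y>x$ is at most $4B\sqrt x\int_x^\infty yh\,dy=O(x^{-1/2})$. Since $xM(x)\ge1$, letting $Y\to\infty$ yields

$$
L(x)=n\,xM(x)\,(1+o(1)). \tag{16}
$$

**Gain term.** Use $z,w$ as integration variables. Restrict to $w<z$, which gives a factor 2 and forces $z>x/2$. By (K2),

$$K\le B\sqrt w\,M(z)\ln\frac{2ez}{z-w}.$$

For any $Y\ge0$,

$$
\int_Y^z\sqrt w\,f_w\ln\frac{2ez}{z-w}\,dw\le3n_>(Y)+O(z^{-1/2}\ln z). \tag{17}
$$

To see this, split the range at $z/2$ and $z-1/z$. In the first piece the logarithm is below 3. In the second it is at most $\ln(2ez^2)$, and Eq. (11) applies. In the third, use $f\le1$.

Taking $Y=0$ gives $G(x)\le CT(x/2)$ for large $x$. Stationarity means $f=G/(G+L)$ almost everywhere, and this formula is taken as the definition of $f$ at large $x$. Hence $f(x)\le CT(x/2)\to0$, which settles the case $P=0$.

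For $P>0$, fix $Y$ and $\beta>0$ and divide $G$ into three parts.

1. The part $w>Y$ is at most $2B(3n_>(Y)+o(1))\,T(x/2)$, by Eq. (17).
2. In the part $w\le Y$, $z\le(1+\beta)x$, one has $z>x-Y$. This part is at most $6Bn\,[T(x-Y)-T((1+\beta)x)]$.
3. In the part $w\le Y$, $z>(1+\beta)x$, one has $y>\beta x$, so $f_y=o(1)$. Property (K3) for the reversed collision gives $K=\sqrt w\,M(z)(1+o(1))$. This part equals $2(n-n_>(Y))\,T((1+\beta)x)\,(1+o(1))$.

Multiply by $x^2$ and use Eq. (15). Letting $x\to\infty$, then $\beta\to0$ and $Y\to\infty$, gives $x^2G(x)\to2P$. Together with Eq. (16), this proves Eq. (14). ∎

Every error term above is controlled by $B$, $\epsilon_Y$, $X$, $P$, $J_*$ and positive upper and lower bounds on $n$. The convergence in Eq. (14) is therefore uniform over any family of states that shares these data.

To restore units, let $\dot w$ be the cascading power per particle. It equals $(g^2/32\pi^3N)P/n$. In terms of the wave number $k$, Eq. (14) becomes

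$$
f(k)\simeq\frac{4\pi Nm^2\dot w}{\hbar^3a_s^2}\,\frac1{k^6}\qquad\text{(weak coupling and }1/N\text{)}, \tag{18}
$$

$$
f(k)\simeq\frac{\pi m^2\dot w}{\hbar^3}\Big(\frac1{k^4}+\frac4{a_s^2k^6}\Big)\qquad\text{(any scattering length)}. \tag{19}
$$

The amplitude is linear in the flux, whereas a Kolmogorov-type amplitude grows as its square root. The reason is that the dominant collisions pair a particle in the tail with one in the bulk.

At weak coupling, a tail $p^{-\kappa}$ with $0<\kappa\le4$ has an infinite collision rate. This includes $p^{-7/2}$. A tail with $\kappa>4$ is admissible, and Theorem 1 excludes it unless $\kappa=6$. In particular, no modification at low momenta can turn $p^{-9/2}$ into a stationary state.

## V. Existence of the non-thermal fixed points

The infrared sink is modeled by a reservoir that exchanges particles with the gas. Its occupation $f_r$ satisfies $0\le f_r\le1$ and has bounded support. Set

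$$n_r=\int\sqrt x\,f_r\,dx>0,\qquad U_r=\int x^{3/2}f_r\,dx.$$

The exchange rate $\gamma(x)$ equals $\gamma_0$ for $x\le x_0$, falls linearly to zero at $x_0+1$, and vanishes beyond. The stationary equation is

$$
\mathcal C[f]+\gamma\sqrt x\,(f_r-f)=0. \tag{20}
$$

The inertial range is $x>x_0+1$, and energy is supplied at infinite momentum. The reservoir can absorb energy with no net exchange of particles. The Fjørtoft argument of Ref. [6], which assumes a sink that only removes particles, therefore does not apply.

### A. Weak coupling and arbitrary scattering length

**Theorem 2.** *For every $P>0$ and $\gamma_0>0$ there is $X_0$ such that, for all $x_0\ge X_0$ and all $b\in[0,\infty]$, Eq. (20) with the kernel of case A or C has an admissible solution with energy flux $P$. For fixed $x_0$, these solutions satisfy Eq. (14) uniformly in $b$.*

A lower bound on $x_0$ is necessary. Particle balance gives $\int\gamma\sqrt x\,f\,dx=\gamma_0n_r$, and hence $P\le(x_0+1)\gamma_0n_r$.

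The proof is written to cover also the capped $1/N$ vertex

$$
V^\sigma=\frac12\sum_\pm\max(|1\pm g\chi[f]|,\sigma)^{-2},\qquad0<\sigma\le\tfrac12, \tag{21}
$$

which is needed in Sec. V B. For this vertex $B=\sigma^{-2}$, and $\epsilon_Y$ is uniform for $n\le2n_r$.

*Proof.* **Constants.** Fix $U\ge U_r+P/\gamma_0$, and set

$$\delta=\frac{n_r}{256(8B+1)},\qquad Y=1+\frac U\delta.$$

Choose $E_1\ge4Y$ above the support of $f_r$, so large that the second term of $\eta$ in Eq. (13) is at most $n_r/16$ whenever $E\ge E_1$ and $n\le2n_r$. Put

$$
J_*=8P/n_r+8E_1^3,\qquad X_0=\max\{E_1,(32J_*/\delta)^2\}.
$$

**A problem with a finite source.** For large $\Lambda$, let $\mathcal C_\Lambda$ keep only collisions whose four energies are at most $\Lambda$. It conserves particle number and energy. Let $s(x)=8P/3\Lambda^2$ on $[\Lambda/2,\Lambda]$ and $s=0$ elsewhere, so that $\int xs\,dx=P$. On $(0,\Lambda)$ consider

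$$
F[f]\equiv\mathcal C_\Lambda[f]+\gamma\sqrt x\,(f_r-f)+s(1-f)-\nu[f]\sqrt x\,\mathbf 1_{x>x_0}f=0. \tag{22}
$$

Here $\nu[f]=\gamma_0\min\{1,(2n_>(x_0)/\delta-1)_+\}$ is an auxiliary damping, which will turn out to vanish.

The set $\mathcal B=\{0\le f\le1\}\subset L^\infty(0,\Lambda)$ is convex, and it is compact and metrizable in the weak-$*$ topology. On it, $F=(1-f)A_+-fA_-$ with non-negative, uniformly bounded $A_\pm$. For small $\tau>0$, the map $f\mapsto f+\tau F[f]$ therefore sends $\mathcal B$ into itself.

This map is weak-$*$ continuous. The terms quartic in $f$ cancel in $\mathcal C_\Lambda$. Each remaining term of $\int\varphi\,\mathcal C_\Lambda\,dx$ evaluates $f$ at no more than three of the four energies, and any three are independent integration variables. If $f_j\to f$ weak-$*$, the tensor products $f_j\otimes f_j\otimes f_j$ also converge weak-$*$, because sums of products are dense in $L^1$. Since $K$ is integrable on the truncated domain, each term converges. For the vertex (21), $\chi[f_j]\to\chi[f]$ pointwise by Appendix A, so the kernels converge in $L^1$ as well. The other terms of $F$ are plainly continuous.

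The Schauder–Tychonoff theorem states that a continuous self-map of a compact convex set in a locally convex space has a fixed point. It gives a solution of Eq. (22), which is extended by zero beyond $\Lambda$.

**Balance laws.** Integrating Eq. (22) against $1$ and $x$ gives

$$
\begin{aligned}
\int\sqrt x\,(\gamma+\nu\mathbf 1_{x>x_0})f\,dx&=\gamma_0n_r+\int s(1-f)\,dx,\\
\int x^{3/2}(\gamma+\nu\mathbf 1_{x>x_0})f\,dx&=\gamma_0U_r+\int xs(1-f)\,dx\le\gamma_0U.
\end{aligned} \tag{23}
$$

If $n_>(x_0)\ge\delta$, then $\nu=\gamma_0$ and the second line gives $x_0\delta\le U$. This contradicts $x_0\ge Y$. Thus $n_>(x_0)<\delta$, and

$$n_>(Y)\le U/Y+\delta\le2\delta.$$

Since $\int s\,dx=4P/3\Lambda$, the first line gives $n_r-\delta\le n\le2n_r$ for large $\Lambda$.

**A uniform bound on the tail.** The Lemma holds for $\mathcal C_\Lambda$. Indeed, (K3) was used only for $x\le\Lambda$ and $y\le Y\le R\le z,w$. There $z,w\le x$, so the truncation has no effect. By the choice of constants, $\eta\le n_r/8$ for $E\ge E_1$.

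For these $E$, energy conservation and Eq. (22) give

$$I(E)=-\int(x-E)_+\,\mathcal C_\Lambda\,dx\le\int xs\,dx=P.$$

Therefore

$$
\frac{n_r}2J(E)\le P+\frac{n_r}8J(E/4)\qquad(E\ge E_1). \tag{24}
$$

For $E\le E_1$, the bound $xh\le\max(1,x)$ and Eq. (10) give

$$J(E)\le E_1\int_0^\infty xh\,dx\le4E_1^3+2J(E_1).$$

The quantity $J_1=\sup_{E\ge E_1}J$ is finite because $f$ has bounded support. Eq. (24) yields $J_1\le4P/n_r+2E_1^3$, and hence $J\le J_*$ everywhere. Eq. (11) now gives $n_>(x_0)\le16J_*/\sqrt{x_0}\le\delta/2$. Thus $\nu=0$.

**Removal of the cutoff.** Take a weak-$*$ convergent sequence of solutions with $\Lambda\to\infty$. By Eqs. (10) and (11) the densities converge, and the limit $f$ is admissible with $J\le J_*$.

In Eq. (8), collisions with $S>R$ contribute $O(1/R)$ uniformly in $\Lambda$, by Eqs. (6) and (10). On $S\le R$ the continuity argument above applies. So $f$ solves Eq. (20).

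Finally, $\int xsf\,dx=O(\Lambda^{-3/2})$. The second line of Eq. (23) therefore becomes

$$\int x^{3/2}\gamma\,(f-f_r)\,dx=P.$$

By Eq. (20), the left side is $\Phi_e(E)$ for every $E>x_0+1$. None of the constants depends on $b$, so the remark after Theorem 1 gives the uniformity. ∎

For large $b$, the uniformity means that a single solution displays both terms of Eq. (19). Well above the reservoir it falls as $k^{-6}$ for $k\ll2/|a_s|$ and as $k^{-4}$ for $k\gg2/|a_s|$.

### B. $1/N$ expansion

**Theorem 3.** *Let $f_r$ be Lipschitz continuous, and suppose that*

$$
2\sigma\equiv\inf_{\omega,q,\pm}|1\pm g\chi[f_r](\omega,q)|>0. \tag{25}
$$

*Let $P>0$. For all sufficiently large $\gamma_0$, and then all sufficiently large $x_0$, Eq. (20) with the exact self-consistent vertex (2) has an admissible solution with energy flux $P$. It satisfies $|1\pm g\chi[f]|\ge\sigma$, and its tail is given by Eq. (18).*

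*Proof.* Since $\chi\to0$ as $q\to\infty$, one has $\sigma\le\frac12$. Section V A provides a solution $f$ for the capped vertex $V^\sigma$. Appendix B proves that

$$
\sup_{\omega,q}|\chi[f]-\chi[f_r]|\le C\gamma_0^{-1/8}, \tag{26}
$$

with $C$ independent of $\gamma_0$ and $x_0$. For large $\gamma_0$ this gives $|1\pm g\chi[f]|\ge\sigma$, so $V^\sigma=V$. Theorem 1 then gives the tail. ∎

The rate $\gamma_0$ is measured in units of a collision rate proportional to $1/N$. For a fixed physical exchange rate, large $\gamma_0$ thus means large $N$.

### C. The Stoner threshold

Condition (25) is not a small-coupling condition. Consider a Fermi–Dirac distribution at positive temperature, and let $u=\omega/2q$. By Eq. (A1), $\chi$ is continuous in $(u,q)$ up to $q=0$ and vanishes at infinity. Moreover,

$$
\operatorname{Im}\chi=\frac1{8\pi q}\int_{u-q/2}^{u+q/2}p\,f(p^2)\,dp
$$

is nonzero for $u\ne0$, also in the limit $q\to0$. So $1\pm g\chi$ can vanish only at $u=0$. Condition (25) is then equivalent to the Stoner criterion [15]

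$$|g|\sup_q\chi(0,q)<1.$$

By Eq. (B4), a smooth cutoff at high energy changes $\chi$ by a uniformly small amount. Theorem 3 therefore covers every coupling below the Stoner threshold of such a reservoir. Near the threshold, the vertex correction at low momenta is arbitrarily large.

The power counting of Ref. [5] concerns a scaling range with $|g\chi|\gg1$, that is, $|g|\,p\,f\gg1$. Eq. (A1) gives

$$
\chi(0,q)=\frac1{4\pi^2q}\int_0^\infty p\,f\ln\Big|\frac{2p+q}{2p-q}\Big|\,dp\ \ge\ \frac1{4\pi^2}\int_{q/2}^\infty f\,dp. \tag{27}
$$

Such a range thus has $|g|\chi(0,q)>1$. At imaginary frequency, $\chi(i\Gamma,q)$ is real and continuous and tends to zero as $\Gamma\to\infty$. Hence $1-|g|\chi(i\Gamma,q)=0$ for some $\Gamma>0$, which signals a growing collective mode. That power counting applies to an unstable regime and does not restrict the states of Theorem 3.

## VI. Conclusions

The admissible stationary states of the isotropic Fermi gas with an unbounded inertial range fall into two classes. Those without flux decay faster than every power. All others carry energy toward the infrared, carry no particle flux, and have the tail of Eq. (18) or (19). These laws replace the Kolmogorov-type exponents of Refs. [4,5]. The flux states exist at weak coupling, at every scattering length including unitarity, and in the self-consistent $1/N$ theory below the Stoner threshold.

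At unitarity, the coefficient $\pi m^2\dot w/\hbar^3$ of the $k^{-4}$ tail depends only on the atomic mass and the power per atom. This tail is an occupation of on-shell quasi-particles. It is distinct from Tan's contact tail [16], which has the same exponent but lies outside Eq. (1).

The results concern Eq. (1) in three dimensions, and the ladder vertex omits in-medium corrections. In the $1/N$ theory, states with an unbounded vertex are not classified. Uniqueness of the low-momentum profile and dynamical stability of the fixed points have not been proved.

## Appendix A: Properties of the kernel

Case A is immediate, with $B=1$.

**Ladder vertex.** The kernel depends symmetrically on the two pairs, which gives (K1). Let $y$ be the smallest energy, so that $x$ is the largest. Then $Q$ runs over $[\sqrt x-\sqrt y,\sqrt x+\sqrt y]$, and $\xi\equiv|\mathbf p_1-\mathbf p_2|^2=2S-Q^2$. The monotonicity properties of $M$ give $M(\xi)\le2SM(S)/\xi$.

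If $y\le x/4$, then $\xi\ge(\sqrt x-\sqrt y)^2\ge S/5$, and $K\le10\sqrt y\,M(S)$. If $y>x/4$, then $S<5y$ and

$$
K\le SM(S)\int_0^{\sqrt x+\sqrt y}\frac{dQ}{2S-Q^2}\le\sqrt{\frac S2}\,M(S)\ln\frac{4S}{x-y}.
$$

So (K2) holds with $B=10$.

In the region of (K3), $\sqrt\xi$ differs from $\sqrt x$ by at most $\sqrt Y$. The ratio $M(\xi)/M(x)$ lies between $1$ and $x/\xi$. This proves (K3) uniformly in $b$.

**$1/N$ vertex.** Define the odd function $\psi(p)=p\,f(p^2)$ and the transform

$$(\mathcal H\psi)(u)=\int\frac{\psi(p)\,dp}{p-u-i0}.$$

Integrating $f/(2\pi)^3$ over the momenta transverse to $\mathbf q$ gives a function $\rho(p)$ with $\rho'=-\psi/4\pi^2$. With $u=\omega/2q$, Eq. (3) becomes $\chi=[\mathcal H\rho(u-q/2)-\mathcal H\rho(u+q/2)]/2q$. Hence

$$
\chi(\omega,q)=\frac1{8\pi^2q}\int_{u-q/2}^{u+q/2}(\mathcal H\psi)(u')\,du'. \tag{A1}
$$

Plancherel's theorem gives $\|\mathcal H\psi\|_2\le2\pi\|\psi\|_2$, and $\|\psi\|_2^2=\int\sqrt x\,f^2dx\le n$. By the Cauchy–Schwarz inequality,

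$$
|\chi|\le\frac1{4\pi}\sqrt{\frac nq},\qquad|\chi(\omega+\theta,q)-\chi(\omega,q)|\le\sqrt{n|\theta|}\;q^{-3/2}. \tag{A2}
$$

At fixed $(\omega,q)$, $\chi$ is a bounded linear functional of $\psi\in L^2$. It therefore converges along weak-$*$ convergent sequences of bounded density.

The relation $\chi(-\omega,q)=\chi(\omega,q)^*$ gives (K1). Property (K2) holds with $B=\sup V$, even without the logarithm. In the region of (K3) one has $q\ge\sqrt R-\sqrt Y$, so $V\to1$ uniformly by Eq. (A2). The same statements hold for $V^\sigma$.

## Appendix B: Regularity in the $1/N$ expansion

This appendix proves Eq. (26). Take $\gamma_0\ge1$ and $U=U_r+P$ in Sec. V A. All constants $C$ below are then independent of $\gamma_0$ and $x_0$.

**Size of the solution.** Here $M=1$, and $K$ is at most $B$ times the square root of any of the four energies. Eqs. (10)–(12) give

$$G\le C(1+x)^{-2},\qquad L\le C(1+x),\qquad L\ge n_rx/4\quad(x\ge X_1),$$

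for a constant $X_1$. Take $x_0\ge\max\{X_0,X_1,(4\gamma_0/n_r)^2\}$ and put $a=\gamma\sqrt x$. Then $A\equiv G+L+a\ge\gamma_0\sqrt x$ for all $x>0$.

Eq. (20) reads $Af=G+af_r$, which is used to define $f$ at every point. It implies $A(f-f_r)=(1-f_r)G-f_rL$. Consequently

$$
f\le C(1+x)^{-3},\qquad\sqrt x\,|f-f_r|\le C/\gamma_0. \tag{B1}
$$

**Continuity of the kernel.** Extend $K$ by zero to negative energies. For $0<\theta\le1$, shift $x$ to $x+\theta$, together with either $y\to y-\theta$ or $w\to w+\theta$. The endpoints of the $q$ integral move by at most $2\sqrt\theta$, and $\omega$ moves by at most $\theta$. If an energy changes sign, the nonzero value of $K$ is at most $B\sqrt\theta$. Since $V^\sigma$ is a bounded Lipschitz function of $\chi$, Eq. (A2) shows that $K$ changes by at most

$$
C\sqrt\theta+C\int_0^\infty\min(1,\sqrt\theta\,q^{-3/2})\,dq\le C\theta^{1/3}. \tag{B2}
$$

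**Continuity of the solution.** Write $Df(x)=f(x+\theta)-f(x)$. The quantity $\Omega=\sup_x\sqrt x\,|Df|$ is finite by Eq. (B1).

In $G$, hold $z,w$ fixed and shift $y$. In $L$, hold $y,z$ fixed and shift $w$. The change of the kernel is bounded by Eq. (B2). The change of the Pauli factor, multiplied by the kernel, is at most $B\Omega$. The integrals $\int f\,dy$ and $\int yf\,dy$ are bounded, so

$$
|DG|\le C(\theta^{1/3}+\Omega),\qquad|DL|\le C(1+x)(\theta^{1/3}+\Omega).
$$

Subtracting the equations at $x+\theta$ and at $x$, with $f_+=f(x+\theta)$, gives

$$
A\,Df=(1-f_+)\,DG-f_+\,DL-f_+\,Da+D(af_r).
$$

By Eq. (B1), $(1+x)f_+\le C$, and the last two terms are at most $C\gamma_0\sqrt\theta$. Thus $\gamma_0\Omega\le C(\gamma_0\theta^{1/3}+\Omega)$. For large $\gamma_0$,

$$
\Omega\le C\theta^{1/3}. \tag{B3}
$$

**The bubble.** Let $\tilde\psi(p)=p\,(f-f_r)(p^2)$, and take $0\le p<p'\le p+1$. By Eq. (B3),

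$$|\tilde\psi(p')-\tilde\psi(p)|\le C[(1+p)(p'-p)]^{1/3}.$$

By Eq. (B1), the same difference is at most $C(1+p)^{-5}$. The geometric mean of the two bounds shows that the odd function $\tilde\psi$ has a bounded Hölder seminorm $[\tilde\psi]_{1/6}\le C$. Eq. (B1) also gives

$$\|\tilde\psi\|_\infty\le C/\gamma_0,\qquad\|\tilde\psi\|_2^2\le\|\tilde\psi\|_\infty\int(f+f_r)\,dx\le C/\gamma_0.$$

Splitting the principal value at a distance $\tau$ from the pole yields

$$
\|\mathcal H\tilde\psi\|_\infty\le\pi\|\tilde\psi\|_\infty+12\,[\tilde\psi]_{1/6}\,\tau^{1/6}+\sqrt{2/\tau}\,\|\tilde\psi\|_2. \tag{B4}
$$

With $\tau=\gamma_0^{-3/4}$, the right side is at most $C\gamma_0^{-1/8}$. Eq. (A1) then gives Eq. (26).
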